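\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[A sign obstruction to low rank Ulrich bundles]{A sign obstruction to low rank Ulrich bundles on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-existence theorem of Lopez and Raychaudhury for Ulrich bundles of rank at most $3$ on complete intersections. One coefficient of the logarithm of the Chern character is positive for an Ulrich bundle, and cannot be positive in rank at most $3$. The signs of the other coefficients then give a lower bound on the rank that is linear in the dimension and independent of the degrees.
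\end{abstract}

\maketitle

\section{Introduction}

A vector bundle with little cohomology has strongly constrained Chern classes, and so does a vector bundle of small rank. One can often rule out a bundle by showing that the two sets of constraints are incompatible. We do this here for Ulrich bundles on complete intersections.

Recall that a nonzero vector bundle $\E$ on a smooth $n$-dimensional variety $X \subset \PP^N$ is \emph{Ulrich} if all the cohomology groups of $\E(-1), \ldots, \E(-n)$ vanish (see \cite{es, b2} for background). Such bundles need not exist \cite{a}, but they do on complete intersections \cite{hub}, where the problem is to find their least rank. On hypersurfaces, rank $2$ was studied in \cite{b1, krr} and rank $3$ in \cite{rt1, rt2}, among others. In arbitrary codimension, Lopez and Raychaudhury \cite[Thm.~2]{lr1} proved the following

\begin{bthm}
\label{main}
Let $X \subset \PP^{n+c}$ be a smooth complete intersection of type $(d_1, \ldots, d_c)$, where $c \ge 1$ and all $d_i \ge 2$. Suppose that either
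\begin{itemize}
\item[(a)] $n \ge 5$, or
\item[(b)] $n=4$ and $X$ is very general, of type other than $(2,2)$.
\end{itemize}
If $X$ carries an Ulrich bundle of rank $r \le 3$, then $X$ is a quadric in $\PP^5$ and $r=2$.
\end{bthm}

Their proof first sets up a correspondence between Ulrich bundles and certain subvarieties $Z$ of codimension $2$. It then computes $\chi(\OO_Z)$ in two ways, separately for $r=2$ and $r=3$, and compares the answers by computer-assisted calculations with symmetric polynomials.

The closest work to ours is that of Lopez, Raychaudhury and Takahashi \cite{lrt} on hypersurfaces. They obtain $\ch(\E)$ from the linear resolution of $\E$ and Grothendieck--Riemann--Roch, twist it so that $c_1=0$, expand it in a series and use Newton's identities to find a nonzero Chern class above the rank. They treat $n \ge 6$ and point out that similar calculations exclude $r \le 3$ for $n=4,5$. The formula for $\ch(\E)$ is extended to complete intersections in \cite[Lemma 4.1]{lt} and \cite[Prop.~3.4]{drv}, where it is used to find divisors of the rank.

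Our aim is to prove Theorem \ref{main} without expanding $\ch(\E)$ or computing the higher Chern classes. As $\ch(\E)$ is a product with one factor for each equation of $X$, we take its logarithm. Let $\kappa$ be the coefficient of $H^4$ in $\log(\ch(\E)/r)$, where $H$ is the hyperplane class. Leaving aside the quadric fourfold, we will see that
$$\kappa = \frac{1}{2880}\sum_{i=1}^c (d_i^4-1) > 0 \ \text{ if $\E$ is Ulrich}, \qquad \kappa = \frac{r-6}{48} \cdot (\text{a square}) \le 0 \ \text{ if } r \le 3.$$
This is the whole proof, for all $r \le 3$ and all types at once. The first equality comes from the Hilbert polynomial of $\E$, and the second from the identity behind Heron's formula for the area of a triangle. We rely only on Hirzebruch--Riemann--Roch and on the Lefschetz and Noether--Lefschetz theorems; the last two are also used in \cite{lr1}. The logarithm of the Chern character is a known tool, which goes back to Dr\'ezet (see \cite[\S 1.2]{la}).

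The proof of Theorem \ref{main} is completed in Section \ref{ci}. Independently of it, we use the signs of the remaining coefficients of the logarithm to show

\begin{bthm}
\label{linear}
Let $X \subset \PP^{n+c}$ be a smooth complete intersection of dimension $n \ge 3$ and type $(d_1, \ldots, d_c)$, where $c \ge 1$ and all $d_i \ge 2$. The rank $r$ of an Ulrich bundle on $X$ satisfies:
\begin{itemize}
\item[(i)] $r \ge n-1$ if $n$ is odd.
\item[(ii)] $r \ge n-2$ if $n$ is even.
\item[(iii)] $r \ge n$ if $n$ is even and $X$ is very general, of type other than $(2)$ and $(2,2)$.
\end{itemize}
\end{bthm}

For hypersurfaces of degree at least $3$ and dimension $n \ge 43$ this is \cite[Thm.~1]{lrt}, whose bounds for $6 \le n \le 42$ are in general weaker. The divisibility results of \cite{lt, drv} are much stronger for fixed type and large $n$, but give no information if all the primes dividing the $d_i$ exceed $n+1$.

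\section{Notation and standard facts}

All varieties are defined over $\mathbb{C}$.

\begin{notation}
The following will be in force from now on.
\begin{itemize}
\item $X \subset \PP^{n+c}$ is a smooth complete intersection of dimension $n \ge 3$, type $(d_1, \ldots, d_c)$ and degree $d$, with $c \ge 1$ and all $d_i \ge 2$.
\item $H$ is the hyperplane class, and $\Q[H] \cong \Q[z]/(z^{n+1})$ is the subalgebra of $H^*(X,\Q)$ that it generates.
\item $\tau(z)=\dfrac{z}{1-e^{-z}}=1+\dfrac{z}{2}+\cdots$ is the Todd series.
\end{itemize}
\end{notation}

The Hirzebruch--Riemann--Roch formula \cite[Cor.~15.2.1]{f} reads $\chi(\E)=\int_X \ch(\E)\td(X)$. The Euler and normal bundle sequences give
\begin{equation}
\label{todd}
\td(X)=\tau(H)^{n+1}\prod_{i=1}^c \frac{\tau(H)}{\tau(d_iH)}.
\end{equation}
We also need two classical facts on the cohomology of $X$.
\begin{itemize}
\item[(L)] $H^2(X,\Z)=\Z H$, and $H^{2k}(X,\Q)=\Q H^k$ for $2k \ne n$. This is the Lefschetz hyperplane theorem \cite[\S 3.1]{laz} together with Poincar\'e duality.
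\item[(NL)] If $n \ge 4$ is even and $X$ is very general, of type other than $(2)$ and $(2,2)$, then every algebraic class in $H^n(X,\Q)$ lies in $\Q H^{n/2}$. This is the Noether--Lefschetz theorem \cite{d}, \cite[Thm.~1.1]{sp}.
\end{itemize}
Hence, if $n$ is odd or $X$ is as in (NL), every vector bundle $\E$ on $X$ has $\ch(\E) \in \Q[H]$.

\section{Generalities on Ulrich bundles and Chern characters}

The statements in the first lemma are known; for (iii) see \cite{lrt, lt, drv}. We prove them directly from the definition.

\begin{lemma}
\label{ulr}
For an Ulrich bundle $\E$ of rank $r$ on $X$, the following hold:
\begin{itemize}
\item[(i)] The restriction of $\E$ to a smooth hyperplane section $Y$ is Ulrich.
\item[(ii)] $c_1(\E)=\frac{r}{2}\sum_{i}(d_i-1)H$.
\item[(iii)] If $\ch(\E) \in \Q[H]$, then $\displaystyle \ch(\E)=r\prod_{i=1}^c \frac{\tau(d_iH)}{\tau(H)}$.
\end{itemize}
\end{lemma}

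\begin{proof}
For (i), use the sequences $0 \to \E(-p-1) \to \E(-p) \to \E_{|Y}(-p) \to 0$ with $1 \le p \le n-1$.

Let $\gamma$ be the right-hand side in (iii). The polynomial $\chi(\E(t))$ has leading term $rd\,t^n/n!$ and vanishes at $t=-1, \ldots, -n$, so it equals $rd\,\chi(\OO_{\PP^n}(t))$. Riemann--Roch on $X$ and on $\PP^n$, followed by \eqref{todd}, gives for all $t \in \Z$
$$\int_X \ch(\E)\,e^{tH}\td(X) = r\int_X e^{tH}\tau(H)^{n+1} = \int_X \gamma\, e^{tH}\td(X).$$
The classes $e^{tH}\td(X)$ span $\Q[H]$, because the $e^{tH}$ do and $\td(X)$ is a unit of $\Q[H]$. Thus $\int_X(\ch(\E)-\gamma)H^{n-k}=0$ for $0 \le k \le n$, and so $\ch(\E)$ and $\gamma$ agree in every degree $k$ for which $\ch_k(\E) \in \Q H^k$. This gives (iii), and also (ii), by (L).
\end{proof}

Next we introduce the number whose sign will be the obstruction.

\begin{defi}
Let $n \ge 4$. If $\alpha \in \Q[H]$ has constant term $\alpha_0 \ne 0$, we let $\kappa(\alpha) \in \Q$ be the coefficient of $H^4$ in $\log(\alpha/\alpha_0)$.
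\end{defi}

Clearly $\kappa(\alpha\beta)=\kappa(\alpha)+\kappa(\beta)$, and $\kappa(e^{aH})=0$ for all $a \in \Q$.

\begin{lemma}
\label{sign}
Let $n \ge 4$. Then:
\begin{itemize}
\item[(i)] $\kappa(\tau(aH))=a^4/2880$ for all $a \in \Q$.
\item[(ii)] $\kappa(\ch(\E)) \le 0$ for every vector bundle $\E$ of rank $1 \le r \le 3$ with $\ch(\E) \in \Q[H]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $e^{z/2}/\tau(z)=\frac{\sinh(z/2)}{z/2}=1+\frac{z^2}{24}+\frac{z^4}{1920}+\cdots$. Hence the coefficient of $z^4$ in $\log \tau(z)$ is $\frac{1}{2 \cdot 24^2}-\frac{1}{1920}=\frac{1}{2880}$, which is (i).

For (ii), let $y_1, \ldots, y_r$ be obtained by subtracting $c_1(\E)/r$ from each Chern root of $\E$. Since
\begin{equation}
\label{roots}
\ch(\E)\,e^{-c_1(\E)/r}=e^{y_1}+\cdots+e^{y_r}
\end{equation}
lies in $\Q[H]$, we can write $\sum_j y_j^k=p_kH^k$ with $p_k \in \Q$, and $p_1=0$. Setting $y_j=0$ for $j>r$ in Heron's identity
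$$(y_1^2+y_2^2+y_3^2)^2-2(y_1^4+y_2^4+y_3^4)=(y_1+y_2+y_3)(-y_1+y_2+y_3)(y_1-y_2+y_3)(y_1+y_2-y_3),$$
we find that $p_2^2=2p_4$. Therefore
\begin{equation}
\label{square}
\kappa(\ch(\E))=\kappa\Big(1+\frac{p_2}{2r}H^2+\frac{p_3}{6r}H^3+\frac{p_4}{24r}H^4+\cdots\Big)=\frac{p_4}{24r}-\frac{p_2^2}{8r^2}=\frac{r-6}{48}\Big(\frac{p_2}{r}\Big)^2,
\end{equation}
which is at most $0$.
\end{proof}

\section{Low rank on complete intersections}
\label{ci}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\E$ be an Ulrich bundle of rank $r \le 3$ on $X$. If $X$ is a quadric in $\PP^5$, then $c_1(\E)=\frac{r}{2}H$ by Lemma \ref{ulr}(ii), and (L) forces $r=2$.

Suppose that $X$ is not a quadric in $\PP^5$. In case (a) we may assume that $n=5$, by Bertini's theorem and Lemma \ref{ulr}(i). Then $\ch(\E) \in \Q[H]$ in both cases, by (L) and (NL). Lemmas \ref{ulr}(iii) and \ref{sign}(i) now give
\begin{equation}
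\label{positive}
\kappa(\ch(\E))=\frac{1}{2880}\sum_{i=1}^c (d_i^4-1)>0,
\end{equation}
contrary to Lemma \ref{sign}(ii).
\end{proof}

\begin{remark}
The argument explains the polynomials found in the appendix of \cite{lr1}. Set $A=\sum_i (d_i^2-1)$ and $B=\sum_i (d_i^4-1)$. Lemma \ref{ulr}(iii) gives $p_2=-rA/12$, so equating \eqref{square} and \eqref{positive} yields $5(6-r)A^2+12B=0$. In the notation used there, the left-hand side is $4q_{s,8}$ for $r=2$ and $3q_{s,9}$ for $r=3$.
\end{remark}

\begin{remark}
Let $n \ge 4$, $a \ge 2$, and let $\E$ be Ulrich of rank $r$ for $(\PP^n,\OO_{\PP^n}(a))$. With $H=c_1(\OO_{\PP^n}(1))$, the proof of Lemma \ref{ulr} gives $\ch(\E)\tau(H)^{n+1}=r\tau(aH)^{n+1}$. Hence $\kappa(\ch(\E))=(n+1)(a^4-1)/2880>0$, and $r \ge 4$ as above. This recovers the result of \cite{lr2} on Veronese varieties.
\end{remark}

\section{Application to higher rank}

As in \cite{lrt}, we show that a high Chern class of the twisted bundle is nonzero. The only thing we need to know about $\log(\ch(\E)/r)$ is the sign of each coefficient.

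\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{ulr}(i), part (ii) follows from (i). So let $\E$ be Ulrich of rank $r$, with $X$ as in (i) or (iii). Then $\ch(\E) \in \Q[H]$, and we have to show that $r \ge 2m$, where $m=\lfloor n/2 \rfloor$.

Euler's product $\frac{\sinh(z/2)}{z/2}=\prod_{\ell \ge 1}\big(1+\frac{z^2}{4\pi^2\ell^2}\big)$ gives
$$\log \tau(z)=\frac{z}{2}+\sum_{k \ge 1}b_k(-z^2)^k, \qquad b_k=\frac{\zeta(2k)}{k(2\pi)^{2k}}>0.$$
Set $a_k=b_k\sum_i(d_i^{2k}-1)>0$ and $F(u)=\exp\big(\sum_{k \ge 1}a_ku^k\big)=\sum_{k \ge 0}h_ku^k$. Define $y_1, \ldots, y_r$ as in \eqref{roots}. By Lemma \ref{ulr} we have $\sum_j e^{y_j}=rF(-H^2)$. Thus the odd power sums of the $y_j$ vanish, while $\sum_j y_j^{2k}=r(2k)!\,h_k(-H^2)^k$. Consequently
$$\prod_{j=1}^r(1+y_j)=\exp\Big(\sum_{j=1}^r\log(1+y_j)\Big)=e^{-g(-H^2)}, \quad \text{where } g(u)=r\sum_{k \ge 1}(2k-1)!\,h_ku^k.$$
If $r<2m$, the left-hand side has no term of degree $2m$. On the right-hand side the coefficient of $H^{2m}$ is nonzero by Lemma \ref{series}. Since $H^{2m} \ne 0$, this is a contradiction.
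\end{proof}

\appendix
\section{An estimate for power series}

The following lemma is used only for Theorem \ref{linear}. We write $P \preceq Q$ if no coefficient of the series $Q-P$ is negative.

\begin{lemma}
\label{series}
Let $F(u)=\exp\big(\sum_{k \ge 1}a_ku^k\big)=\sum_{k \ge 0}h_ku^k$, with all $a_k>0$. Let $r$ and $m$ be integers with $0<r<2m$, and let $g(u)=\sum_{k \ge 1}g_ku^k$, where $g_k=r(2k-1)!\,h_k$. Then the coefficient of $u^m$ in $e^{-g}$ is negative.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{gg}
u\,g\,g' \preceq \frac{r}{2}\,g.
\end{equation}
From $u^k+v^k \preceq (u+v)^k$ we get $F(u)F(v) \preceq F(u+v)$, that is, $h_jh_{k-j} \le \binom{k}{j}h_k$. Fix $k \ge 2$ and set $w_j=\binom{k}{j}/\binom{2k}{2j}$. The coefficient of $u^k$ in $ugg'$ is
$$\frac{r^2}{4}\sum_{j=1}^{k-1}\frac{(2j)!\,(2k-2j)!}{j}\,h_jh_{k-j} \le \frac{r}{2}\,g_kS_k, \quad \text{where } S_k=k\sum_{j=1}^{k-1}\frac{w_j}{j}.$$
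So it suffices to check that $S_k \le 1$. We have $S_2=\frac{2}{3}$. Let $k \ge 3$. The relations $w_j=w_{k-j}$ and $w_{j+1}/w_j=\frac{2j+1}{2k-2j-1}$ show that $w_1=w_{k-1}=\frac{1}{2k-1}$, and that $w_j \le w_2=\frac{3}{(2k-1)(2k-3)}$ for $2 \le j \le k-2$. Hence
$$S_k \le \frac{k^2}{(k-1)(2k-1)}+\frac{3k(k-3)}{2(2k-1)(2k-3)}=1-\frac{k(k-3)^2+4k-6}{2(k-1)(2k-1)(2k-3)}<1,$$
and \eqref{gg} follows.

Now let $T_\ell \ge 0$ be the coefficient of $u^m$ in $g^\ell/\ell!$, so that $T_1>0$ and $T_\ell=0$ for $\ell>m$. For $\ell \ge 1$, multiply \eqref{gg} by $g^{\ell-1}/\ell!$ and compare the coefficients of $u^m$. This gives $mT_{\ell+1} \le \frac{r}{2}T_\ell$, whence $T_1>T_2 \ge T_3 \ge \cdots$. The coefficient of $u^m$ in $e^{-g}$ is therefore $-(T_1-T_2)-(T_3-T_4)-\cdots<0$.
\end{proof}

\end{document}
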